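\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^2}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Nearly round ellipsoids in concave toric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choi, Cristofaro-Gardiner, Frenkel, Hutchings and Ramos showed that a ball embeds symplectically into a four-dimensional concave toric domain only if it is already contained in it. We prove that the same is true, up to exchanging the coordinates, for every ellipsoid of eccentricity at most $2$. The number $2$ is sharp. We also determine exactly which ellipsoids, of any eccentricity, embed into a union of two cylinders. These results remove the integrality assumptions from earlier theorems on the Lagrangian bidisk and on the union of a ball and a cylinder. They also give infinite staircases of a new kind: the singular points in $(1,2)$ of the ellipsoid embedding function of a convex subset of $\R^4$ can form an arbitrary countable set.
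\end{abstract}

\section{Introduction}

\subsection{The main theorem}

For open subsets $X,X'$ of $\C^2$, write $X\to X'$ if there is a smooth embedding of $X$ into $X'$ that preserves the standard symplectic form $\omega$. Much of what is known about this relation concerns the following examples. Let $Q=[0,\infty)^2$ and $\mu(z_1,z_2)=(\pi|z_1|^2,\pi|z_2|^2)$. An open subset $\Omega$ of $Q$ determines the {\em toric domain} $X_\Omega=\mu^{-1}(\Omega)$. The triangle
\[ \Delta(u,v)=\{(x,y)\in Q \mid x/u+y/v<1\} \]
gives the {\em ellipsoid} $E(u,v)$, whose {\em eccentricity} is $v/u$ when $u\le v$. The rectangle $[0,u)\times[0,v)$ gives the {\em polydisk} $P(u,v)$. The {\em ellipsoid embedding function} of $X_\Omega$ is
\[ c_\Omega(a)=\inf\{\lambda \mid E(1,a)\to X_{\lambda\Omega}\},\qquad a\ge 1. \]

When $\Omega$ is convex, this function is determined by ECH capacities \cite{cg}; for the ball it was computed by McDuff and Schlenk \cite{ms}. Our subject is the opposite case. We call $X_\Omega$ {\em concave} if $0\in\Omega$ and the complement $K=Q\setminus\Omega$ is a nonempty convex set with $K+Q\subset K$. We allow $\Omega$ to be unbounded. For $n\in(0,\infty)^2$, put $h(n)=\min_{q\in K}\langle n,q\rangle$. Then $E(u,v)\subset X_\Omega$ exactly when $h(1/u,1/v)\ge1$. Since the coordinates can be exchanged, $c_\Omega(a)$ is at most the {\em inclusion bound}
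\[ I_\Omega(a)=\frac{1}{\max\{h(1,1/a),\,h(1/a,1)\}}. \]

Embeddings into concave toric domains were studied by Choi, Cristofaro-Gardiner, Frenkel, Hutchings and Ramos \cite{ccfhr}. They asked in particular which ellipsoids embed into the union of a ball and a cylinder. Ramos \cite[\S1.5]{ramos} asked the same for the {\em Lagrangian bidisk} $\{|\mathrm{Re}\,z|<1,\ |\mathrm{Im}\,z|<1\}\subset\C^2$, which he proved to be symplectomorphic to a concave toric domain. ECH capacities gave the following answers.

\begin{theorem}[\cite{ccfhr,ramos}]
\label{thm:old}
The equality $c_\Omega(a)=I_\Omega(a)$ holds:
\begin{itemize}
\item for every concave toric domain, if $a=1$;
\item for the Lagrangian bidisk, if $a\in\{1,2\}$;
\item for $E(b,b)\cup\{\pi|z_1|^2<1\}$ with $b\ge1$, if $a\in\{1,2\}$, or if $a$ is an integer and $b\le2$.
\end{itemize}
\end{theorem}

We show that equality holds on the whole interval $[1,2]$, for every concave target. The proof applies to more general sources. Let $\Omega^*$ be the reflection of $\Omega$ in the diagonal.

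\begin{theorem}
\label{thm:main}
Let $X_\Omega$ be a concave toric domain, and let $\Omega_0$ be any union of triangles $\Delta(u,v)$ with $u\le v\le 2u$. Then $X_{\Omega_0}\to X_\Omega$ if and only if $\Omega_0\subset\Omega$ or $\Omega_0\subset\Omega^*$. In particular,
\[ c_\Omega(a)=I_\Omega(a)\qquad\text{for all } 1\le a\le 2. \]
\end{theorem}

Both hypotheses are needed. For the ball, $c_\Omega(a)<I_\Omega(a)$ for every $a>2$, by \cite{ms}. For targets that are not concave, the embedding $E(1,2)\to P(1,1)$ of \cite{fm} is a counterexample.

For some targets our method reaches all eccentricities. The basic example is the union of two cylinders
\[ Z(x,y)=\{\pi|z_1|^2<x\}\cup\{\pi|z_2|^2<y\}. \]

\begin{theorem}
\label{thm:cyl}
Let $u\le v$ and $x\ge y>0$. Then $E(u,v)\to Z(x,y)$ if and only if $E(u,v)\subset Z(x,y)$, that is, if and only if $x/u+y/v\ge1$.
\end{theorem}

The case $x=y$ follows from work of Gutt and Hutchings \cite{gh}, which we use in the proof.

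\begin{corollary}
\label{cor:diag}
Let $X_\Omega$ be concave, and let $d$ be the least number with $(d,d)\in K$. Suppose that $x+sy\ge(1+s)d$ on $K$, for some $s\in[0,1]$. Then $c_\Omega(a)=I_\Omega(a)$ for all $a\ge 1$ with $sa\le1$.
\end{corollary}

When $s=0$, this computes the entire function $c_\Omega$. For the two questions above we obtain the following.

\begin{corollary}
\label{cor:ex}
\begin{itemize}
\item For the Lagrangian bidisk and all real $a\in[1,2]$,
\[ c_\Omega(a)=\frac{a}{2(a+1)\sin\big(\pi/(a+1)\big)}. \]
\item For $E(b,b)\cup\{\pi|z_1|^2<1\}$ and all real $a,b\ge1$ with $\min\{a,b\}\le2$,
\[ c_\Omega(a)=\frac{a}{a+b-1}. \]
\end{itemize}
\end{corollary}

\begin{remark}
\begin{itemize}
\item Our obstructions are stronger than the ECH and Gutt--Hutchings capacities. By either theorem, $E(2,3)$ does not embed into $Z(\frac32,\frac12)$. However, this target contains $E(m/k,m)$ with $m=(3k+1)/2$. Its $k$th capacity of either kind is therefore at least $(3k+1)/2$, and that of $E(2,3)$ is at most this number.

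\item The closest earlier result is due to Hutchings, Roy, Weiler and Yao \cite{hrwy}. They show that an embedding of concave toric domains forces an inclusion if it comes with two ``anchors'', meaning symplectic surfaces that join the coordinate axes of the source to those of the target. The main point of our proof is that, for the sources in Theorem~\ref{thm:main}, surfaces playing this role always exist.

\item Refinements of ECH capacities for concave targets were recently given by Miranda, Salom\~ao and Trejos \cite{mst}, and by Coyne \cite{coyne}, who also uses positivity of intersections. Theorem~\ref{thm:cyl} can alternatively be deduced from the criterion \cite[Thm.~3.3]{mst}, which depends on an unpublished input. Our proofs do not use these works.
\end{itemize}
\end{remark}

We do not compute $c_\Omega(a)$ for a general concave target when $a>2$. In particular, this part of Ramos's question remains open:

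\begin{question}
What is the embedding function of the Lagrangian bidisk for $a>2$?
\end{question}

\subsection{Infinite staircases}

Call $a$ {\em singular} if $c_\Omega$ is not differentiable there. When $\Omega$ is convex, singular points can accumulate at only one value of $a$ \cite{chmp,cmm}. Moreover, Cristofaro-Gardiner, Magill and McDuff \cite{cmm} showed that one smooth point of positive curvature on $\partial\Omega$ rules out an infinite staircase.

A concave toric domain can still be convex as a subset of $\R^4$. Using Theorem~\ref{thm:main}, we show that there is no such theory for convex subsets of $\R^4$, even toric ones.

\begin{corollary}
\label{cor:stairs}
\begin{itemize}
\item For every countable set $\mathcal S\subset(1,2)$, there is a bounded toric domain, convex in $\R^4$ and with $C^1$ boundary, whose set of singular points in $(1,2)$ is exactly $\mathcal S$.
\item There are smooth toric domains, arbitrarily $C^\infty$-close to the ball, whose singular points accumulate at every point of a Cantor set.
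\end{itemize}
\end{corollary}

\section{Proof of the main theorem}

\subsection{Plan of the proof}

For $A\in(0,\infty)^2$, let $L(A)$ be the Lagrangian torus $\mu^{-1}(A)$. If $\phi$ embeds $X_{\Omega_0}$ into $X_\Omega$ and $A\in\Omega_0\setminus\Omega$, then $\phi(L(A))$ is disjoint from $L(A)$. If $\phi$ respected the coordinate axes, this would contradict Gromov's theorem on exact Lagrangians, by an argument of Benci and Sikorav \cite{sik}. So we need substitutes for the axes.

These will be two pseudoholomorphic lines through $\phi(0)$ in $\CP$. In \S\ref{sec:complex} we use concavity to find holomorphic coordinates in which the image of $\phi$ is tiny. In \S\ref{sec:lines} we control the lines outside the image, and then inside it, which is where the eccentricity enters. In \S\ref{sec:move} we show how to move them to the axes. The pieces are assembled in \S\ref{sec:finish}.

\subsection{Changing the complex structure}
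\label{sec:complex}

Given $R>0$, identify the ball $E(R,R)$ with the affine part of $\CP$ by $w=z/\sqrt{R/\pi-|z|^2}$. Then $\omega$ extends to a Fubini--Study form, and $\mu$ extends to its moment map. Let $\ell_\infty$ be the line at infinity; we write its points as directions $c=[c_1:c_2]$. The standard complex structures of $\C^2$ and $\CP$ are both denoted by $i$. Put $D_r=\{|w|<r\}\subset\CP$.

The first lemma is a form of the Guillemin--Abreu description of toric K\"ahler structures \cite{abreu,guil}. We include a proof.

\begin{lemma}
\label{lem:toric}
Let $M$ be $\C^2$ or $\CP$. Let $f$ be a smooth convex function on $\mu(M)$, compactly supported if $M=\C^2$. Using the action of $(\C^*)^2$ on $M$, define
\[ \Psi_f(m)=\big(e^{\partial_1f(\mu(m))},\,e^{\partial_2f(\mu(m))}\big)\cdot m. \]
Then $\Psi_f$ is a diffeomorphism, and $\Psi_f^*i$ is compatible with $\omega$.
\end{lemma}

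\begin{proof}
Let $g$ be the K\"ahler metric, and let $Y_j$ generate the real scaling of the $j$th coordinate. Then $d\mu_j=2\pi g(Y_j,\cdot)$ and $\omega(Y_1,Y_2)=0$. At each point, $d\Psi_f$ is the map $1+P$ followed by a complex linear isomorphism, where
\[ P=2\pi\sum_{j,k}(\partial_j\partial_kf)\,g(Y_k,\cdot)\,Y_j. \]
The operator $P$ is symmetric and nonnegative, and its image lies in a Lagrangian plane. Hence there is a unitary basis $e_1,e_2$ with $Pe_j=\kappa_je_j$ and $P(ie_j)=0$, where $\kappa_j\ge0$. So $d\Psi_f$ is invertible, and $\Psi_f^*i$ sends $e_j$ to $(1+\kappa_j)ie_j$. This proves compatibility. Finally, a proper local diffeomorphism from a simply connected manifold to itself is a diffeomorphism.
\end{proof}

The next lemma is the only place where the convexity of $K$ is used.

\begin{lemma}
\label{lem:squeeze}
Let $X_\Omega$ be concave, let $C\subset X_\Omega\cap E(R,R)$ be compact, and let $r,\tau>0$. There are diffeomorphisms $\Psi_\pm$ of $\CP$, preserving $\ell_\infty$ and each coordinate axis, such that:
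\begin{itemize}
\item the forms $\omega_\pm=(\Psi_\pm)_*\omega$ are compatible with $i$;
\item $\Psi_+=\Psi_-$ near $C$, and $\Psi_\pm(C)\subset D_r$;
\item on $\mu^{-1}(K)$ we have $\Psi_+(w)=(\tau w_1,w_2)$ and $\Psi_-(w)=(w_1,\tau w_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a smooth function $\beta$ on $Q$, compactly supported in $\Omega$ and equal to $1$ near $\mu(C)$.

Each $q\in\Omega$ is strictly separated from $K$ by a linear function $\langle n,\cdot\rangle$ that is larger on $K$. The entries of $n$ are nonnegative because $K+Q\subset K$, and they can be increased slightly because $K\subset Q$. So $\langle n,q\rangle<h(n)$ for two linearly independent $n\in(0,\infty)^2$. By compactness, a finite list $n_1,\dots,n_m$ contains such a pair for every $q$ in the support of $\beta$.

Let $\chi$ be smooth and zero on $(-\infty,0]$, with $\chi''>0$ on $(0,\infty)$. The function
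\[ f(q)=\sum_j\chi\big(h(n_j)-\langle n_j,q\rangle\big) \]
is convex, and its gradient vanishes on $K$. On the support of $\beta$, its Hessian is positive definite and both of its partial derivatives are negative. Therefore, for large $T$, the functions
\[ f_+=Tf+(\log\tau)(1-\beta)q_1,\qquad f_-=Tf+(\log\tau)(1-\beta)q_2 \]
are convex, and $\Psi_{Tf}(C)\subset D_r$. Take $\Psi_\pm=\Psi_{f_\pm}$ and apply Lemma~\ref{lem:toric}.
\end{proof}

\subsection{Controlling the lines}
\label{sec:lines}

Let $\omega'$ be one of the forms $\omega_\pm$. Call an almost complex structure $J$ on $\CP$ {\em admissible} if it is compatible with $\omega'$ and equals $i$ outside a compact subset of $D_r$. Any admissible structure is joined to $i$ by a smooth path of admissible ones. A {\em $J$-line} is a $J$-holomorphic sphere of degree one. We need the following result of Gromov.

\begin{theorem}[{\cite[\S2.4]{gromov}}; see also \cite{mcsal}]
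\label{thm:lines}
Let $J$ be compatible with $\omega'$. Any two distinct points lie on a unique $J$-line. This line is embedded, and depends smoothly on $J$ and on the points. Two distinct $J$-lines meet exactly once, and transversely.
\end{theorem}

For admissible $J$, $p\in D_r$ and $c\in\ell_\infty$, let $\ell(J,p,c)$ be the $J$-line through $p$ and $c$.

\begin{lemma}
\label{lem:tube}
The affine part of $\ell(J,p,c)$ lies in the tube $D_r+\C c$. Every $J$-complex line in $T_p\CP$ is tangent to $\ell(J,p,c)$ for some $c$.
\end{lemma}

\begin{proof}
Let $w$ be outside the tube. The ordinary line through $w$ and $c$ misses $D_r$, so it is a $J$-line, and it does not contain $p$. It therefore meets $\ell(J,p,c)$ only at $c$. Hence $w\notin\ell(J,p,c)$.

The map $c\mapsto T_p\ell(J,p,c)$ is a continuous injection from one two-sphere to another. By invariance of domain it is onto.
\end{proof}

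Now let $\psi$ be a symplectic embedding of a neighborhood of $\overline{E(u,v)}$ into $(D_r,\omega')$, and put $p=\psi(0)$. Let $J$ be admissible, with $\psi^*J=i$ on $E(u,v)$. Fix $0<\lambda<1$ and put $E'=E(\lambda u,\lambda v)$.

\begin{lemma}
\label{lem:flat}
There are admissible structures $J_S$, $S>0$, with the following property. Fix $c\in\ell_\infty$, and let $\Gamma_S=E'\cap\psi^{-1}(\ell(J_S,p,c))$. For large $S$:
\begin{itemize}
\item if $\ell(J,p,c)$ is tangent to $\psi(\{z_1=0\})$ at $p$, and $v<2u$, then $\Gamma_S=E'\cap\{z_1=g_S(z_2)\}$;
\item if it is not tangent, and $u<v$, then $\Gamma_S=E'\cap\{z_2=g_S(z_1)\}$.
\end{itemize}
In both cases the $g_S$ are holomorphic functions on disks exhausting $\C$, and they tend to $0$ locally uniformly as $S\to\infty$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, convex and zero on $(-\infty,0]$, with $\chi'=1$ on $[1-\lambda,\infty)$. Apply Lemma~\ref{lem:toric} on $\C^2$ to $f=S\chi(1-x/u-y/v)$. The map $\Psi_f$ is the identity outside $E(u,v)$, and on $E'$ it is
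\[ (z_1,z_2)\mapsto(e^{-S/u}z_1,\,e^{-S/v}z_2). \]
Extend $\psi\Psi_f\psi^{-1}$ by the identity to a diffeomorphism $\Theta_S$ of $\CP$. Then $J_S=\Theta_S^*J$ is admissible, and $\ell(J_S,p,c)=\Theta_S^{-1}(\ell(J,p,c))$.

The set $\Psi_f(E')$ shrinks to the origin as $S\to\infty$. So only the germ at $0$ of the smooth complex curve $\psi^{-1}(\ell(J,p,c))$ matters. In the first case this germ is a graph $z_1=g(z_2)$ with $g=O(z_2^2)$, and
\[ g_S(z_2)=e^{S/u}g(e^{-S/v}z_2)=O\big(e^{S(1/u-2/v)}\big). \]
In the second case it is a graph $z_2=g(z_1)$ with $g=O(z_1)$, and
\[ g_S(z_1)=e^{S/v}g(e^{-S/u}z_1)=O\big(e^{S(1/v-1/u)}\big). \]
In each case the exponent is negative by hypothesis.
\end{proof}

\subsection{Moving the lines}
\label{sec:move}

An isotopy of two crossing symplectic surfaces need not extend to a smooth symplectic isotopy, since the angle between them can change. It does extend away from the crossing, and this is enough for us.

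\begin{lemma}
\label{lem:move}
Let $\Sigma_1^t,\dots,\Sigma_m^t$, $0\le t\le1$, be smooth families of closed embedded symplectic surfaces in a closed symplectic four-manifold $M$. Assume that for each $t$ they meet transversely, without triple points, in a set $N_t$. Let $W$ be a closed set that misses every $N_t$, and near which the surfaces do not depend on $t$. Then there is a symplectomorphism
\[ F:M\setminus N_0\to M\setminus N_1 \]
that is the identity on $W$ and takes each $\Sigma_j^0\setminus N_0$ onto $\Sigma_j^1\setminus N_1$.
\end{lemma}

\begin{proof}
The points of $N_t$ move along smooth paths. After applying a Hamiltonian isotopy supported away from $W$, we can assume that $N_t=N$ is constant.

Regard the velocity of $\Sigma_j^t$ as a section $V_j^t$ of its symplectic normal bundle. The contraction of $V_j^t$ with the symplectic form annihilates $T\Sigma_j^t$. So there is a smooth family of functions $H_j^t$, vanishing on $\Sigma_j^t$ and near $W$, whose Hamiltonian vector fields equal $V_j^t$ along $\Sigma_j^t$. The velocity is zero at the points of $N\cap\Sigma_j^t$, so $H_j^t$ vanishes to second order there.

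Fix a metric. Let $d_j^t$ be the distance to $\Sigma_j^t$. Let $d$ be a smooth positive function on $M\setminus N$ that equals the distance to $N$ near $N$. Let $\beta$ be a cutoff function equal to $1$ near $0$ and to $0$ on $[1,\infty)$. By transversality, for small $\epsilon$ the functions
\[ \rho_j^t=\beta\big(d_j^t/(\epsilon d)\big) \]
are smooth on $M\setminus N$ and have disjoint supports there. They satisfy $|\nabla\rho_j^t|=O(1/d)$.

It follows that $H^t=\sum_j\rho_j^tH_j^t$ satisfies $|\nabla H^t|=O(d)$, uniformly in $t$. Its Hamiltonian trajectories therefore cannot reach $N$ in finite time, in either direction. So its flow is defined on all of $M\setminus N$. Since $H^t=H_j^t$ near $\Sigma_j^t\setminus N$, the flow follows the surfaces. Let $F$ be its time-one map.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:main}}
\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
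Either inclusion gives an embedding. For the converse, let $\phi:X_{\Omega_0}\to X_\Omega$ be a symplectic embedding, and suppose that neither inclusion holds.

{\em Step 1. Initial choices.} There are points $A\in\Omega_0\cap K$ and $B\in\Omega_0\cap K^*$. Moving them slightly in the direction $(1,1)$, we can assume that their coordinates are positive. Each of them lies in a triangle $\Delta(u,v)$ with $u<v<2u$ whose closure is contained in $\Omega_0$. Let $Y$ be the union of the two corresponding closed ellipsoids, and let $C\subset X_\Omega$ be a compact neighborhood of $\phi(Y)$. Choose $R$ so that $E(R,R)$ contains $C$, $L(A)$ and $L(B^*)$.

In the affine coordinates on $\CP$, put
\[ U=\{|w_2|\le r\}\cup\{|w_1|\le|w_2|+2r\}. \]
Let $U^*$ be its image under the exchange of $w_1$ and $w_2$. Apply Lemma~\ref{lem:squeeze}, with $r$ so small and $\tau$ so large that
\begin{equation}
\label{eqn:miss}
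\Psi_+(L(A))\cap U=\emptyset,\qquad \Psi_-(L(B^*))\cap U^*=\emptyset.
\end{equation}
This is possible by the third bullet point of that lemma, since $A,B^*\in K$.

{\em Step 2. Choosing between $A$ and $B$.} Near $Y$, put $\psi=\Psi_+\phi=\Psi_-\phi$, and let $p=\psi(0)$. The forms $\omega_\pm$ agree on $\Psi_\pm(C)$. So we can modify $i$ in the interior of this set to get one structure $J$, admissible for both forms, with $\psi^*J=i$ on $Y$. By Lemma~\ref{lem:tube}, some line $\ell(J,p,c)$ is tangent to $\psi(\{z_1=0\})$ at $p$.

Exchanging the coordinates of the target exchanges the roles of $\Omega$ and $\Omega^*$, of $A$ and $B$, of $\Psi_+$ and $\Psi_-$, and of $c_1$ and $c_2$. We can therefore assume that $|c_1|\le|c_2|$. From now on we use only $\omega_+$, the point $A$, and the triangle $\Delta(u,v)$ chosen for $A$.

{\em Step 3. The lines inside the ellipsoid.} Choose $\lambda<1$ so that $E'=E(\lambda u,\lambda v)$ contains $L(A)$. The disks
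\[ G_1=\{\pi|z_1|^2\le A_1,\ z_2=\sqrt{A_2/\pi}\},\qquad G_2=\{z_1=\sqrt{A_1/\pi},\ \pi|z_2|^2\le A_2\} \]
lie in $E'\setminus\{0\}$, and their boundaries generate $H_1(L(A))$.

Since $c\ne[1:0]$, the line $\ell(J,p,[1:0])$ is transverse to $\ell(J,p,c)$ at $p$. So the two cases of Lemma~\ref{lem:flat} apply to
\[ \Sigma_1=\ell(J_S,p,c),\qquad \Sigma_2=\ell(J_S,p,[1:0]), \]
respectively. Fix a large $S$. Then both lines miss $\psi(L(A))$, and
\begin{equation}
\label{eqn:link}
\psi(G_j)\cdot\Sigma_k=\delta_{jk}.
\end{equation}

{\em Step 4. Moving the lines to the axes.} Let $J^t$ be a path of admissible structures from $J_S$ to $i$. Put $p_t=(1-t)p$, and define
\[ \Sigma_1^t=\ell(J^t,p_t,[(1-t)c_1:c_2]),\qquad \Sigma_2^t=\ell(J^t,p_t,[1:0]),\qquad \Sigma_3^t=\ell_\infty. \]
For each $t$, these lines meet transversely in three distinct points. At $t=1$, the first two are $\{w_1=0\}$ and $\{w_2=0\}$. By Lemma~\ref{lem:tube} and the inequality $|c_1|\le|c_2|$, their affine parts stay in $U$. By \eqref{eqn:miss}, all three lines therefore miss $W=\Psi_+(L(A))$ for every $t$.

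Let $F$ be given by Lemma~\ref{lem:move}. Then $\phi_1=\Psi_+^{-1}F\psi$ is a symplectic embedding
\[ \phi_1:E'\setminus\{0\}\to E(R,R)\setminus L(A). \]
The torus $L=\phi_1(L(A))$ misses the coordinate axes. By \eqref{eqn:link}, we have $\phi_1(G_j)\cdot\{z_k=0\}=\delta_{jk}$.

{\em Step 5. The contradiction.} Put $\theta_k=\arg(z_k)/2\pi$. The coordinates $(\theta,\mu-A)$ identify $(\C^*)^2$ with an open subset of $T^*T^2$. The zero section is $L(A)$, and the canonical one-form is $\alpha=\sum_k(\mu_k-A_k)\,d\theta_k$. The form $\sum_k\mu_k\,d\theta_k$ extends to a primitive of $\omega$ on $\C^2$. Hence
\[ \int_{\phi_1(\partial G_j)}\alpha=\int_{G_j}\omega-\sum_kA_k\delta_{jk}=0. \]
So $L$ is a closed embedded exact Lagrangian in $T^*T^2$. Gromov \cite[\S2.3]{gromov} proved that every such Lagrangian meets the zero section. But $L$ is disjoint from $L(A)$, a contradiction.
\end{proof}

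\section{Proofs of the remaining results}

\subsection{The union of two cylinders}

For a long ellipsoid only the second case of Lemma~\ref{lem:flat} is available, so we obtain only one axis. We use it to insert area, and so reduce to the following result.

\begin{theorem}[{\cite[Prop.~1.20]{gh}}]
\label{thm:cube}
If $P(s,s)\to Z(x,x)$, then $s\le x$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cyl}]
Suppose that $\phi:E(u,v)\to Z(x,y)$ is a symplectic embedding, and that $x/u+y/v<1$. After shrinking the ellipsoid slightly, we can assume that $u<v$ and that $\phi$ is defined near its closure. Choose $\lambda<1$ and $\eta>0$ so that $E'=E(\lambda u,\lambda v)$ contains the closure of $P(x+3\eta,y+3\eta)$. Put $P'=P(x+2\eta,y+2\eta)$.

{\em Step 1.} We find a symplectic embedding $\phi_1:P'\to Z(x,y)$ with
\begin{equation}
\label{eqn:axis}
\phi_1^{-1}(\{z_2=0\})=P'\cap\{z_2=0\}.
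\end{equation}

Let $C\subset Z(x,y)$ be a compact neighborhood of the image of the closed ellipsoid. Choose $R$ with $C\subset E(R,R)$, and choose $r$ with $Rr^2<y$. Apply Lemma~\ref{lem:squeeze} with $K=(x,y)+Q$ and $\tau=1$. The closed set $W=\mu^{-1}(K)\subset\CP$ is fixed by $\Psi_+$. It misses the closure of the tube $\{|w_2|<r\}$, since $\mu_2\le Rr^2$ there.

Put $\psi=\Psi_+\phi$ and $p=\psi(0)$. Choose $J$, admissible for $\omega_+$, with $\psi^*J=i$ on $E(u,v)$. By Lemma~\ref{lem:flat}, the line $\ell(J_S,p,[1:0])$ appears in $E'$ as a graph $z_2=g_S(z_1)$, with $g_S\to0$ in $C^1$. Let $\beta(z_1)$ be a cutoff function equal to $1$ for $\pi|z_1|^2\le x+2\eta$ and to $0$ for $\pi|z_1|^2\ge x+3\eta$. For large $S$, the graphs of $(1-t\beta)g_S$, $0\le t\le 1$, are symplectic. They deform the line, within $\psi(E')$, to a surface $\Sigma$ whose preimage in $P'$ is $P'\cap\{z_2=0\}$.

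As in Step 4 of \S\ref{sec:finish}, the line can also be deformed to $\{w_2=0\}$, through lines whose affine parts stay in the tube. Together these give an isotopy from $\Sigma$ to $\{w_2=0\}$ that avoids $W$. Apply Lemma~\ref{lem:move} to this isotopy and the constant family $\ell_\infty$. Then $\phi_1=\Psi_+^{-1}F\psi$ satisfies \eqref{eqn:axis}, and its image lies in $E(R,R)\setminus W\subset Z(x,y)$.

{\em Step 2.} Write $\phi_1(z_1,0)=(\gamma(z_1),0)$, so that $\gamma$ preserves area. We arrange that $\phi_1=\gamma\times\mathrm{id}$ near the disk $G=\{\pi|z_1|^2\le x+\eta,\ z_2=0\}$.

The map $\kappa=\phi_1^{-1}\circ(\gamma\times\mathrm{id})$ is a symplectic embedding of a thin open polydisk containing $G$. It fixes the axis $\{z_2=0\}$ pointwise. The maps $z\mapsto\kappa(tz)/t$ join it to $d\kappa(0)$. This has the form $\mathrm{id}\oplus T$ with $T\in SL_2(\R)$, and we can join $T$ to the identity. We obtain a path of symplectic embeddings from the inclusion to $\kappa$, all fixing the axis pointwise.

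The Hamiltonians generating this path can be normalized to vanish to second order on the axis. Multiply them by a cutoff function that equals $1$ near $G$ and is supported in a small neighborhood of $G$. The resulting time-one map is a symplectomorphism of $P'$ that fixes the axis and equals $\kappa$ near $G$. Precomposing $\phi_1$ with it gives the required form and preserves \eqref{eqn:axis}.

{\em Step 3.} Put $s=x-y\ge0$. Let
\[ \nu:\C\times\C^*\to\{\pi|z_2|^2>s\} \]
be the symplectomorphism that adds $s$ to $\pi|z_2|^2$ and preserves $z_1$ and $\arg z_2$. Define a map on $P(x+\eta,x+\eta)$ to be $\nu\phi_1\nu^{-1}$ where $\pi|z_2|^2>s$, and $\gamma\times\mathrm{id}$ elsewhere. It is well defined and injective by \eqref{eqn:axis}. It is smooth and symplectic by Step 2. Its image lies in $Z(x,y+s)=Z(x,x)$, which contradicts Theorem~\ref{thm:cube}.
\end{proof}

\subsection{Computing the embedding functions}

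\begin{proof}[Proof of Corollary~\ref{cor:diag}]
Suppose that $E(u,au)\to X_\Omega$. We show that $x+y/a\ge u$ for all $(x,y)\in K$, which means that $E(u,au)\subset X_\Omega$.

If $x\ge y$, this follows from Theorem~\ref{thm:cyl}, because $X_\Omega\subset Z(x+\epsilon,y+\epsilon)$ for every $\epsilon>0$. In particular, $d+d/a\ge u$. If $x<y$, the hypothesis gives $y>d$. Hence
\[ x+y/a=(x+sy)+(1/a-s)y\ge d+d/a\ge u. \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
By \cite{ramos}, the Lagrangian bidisk is symplectomorphic to the concave toric domain for which $\Omega$ is bounded by the axes and the curve
\[ \big(2\sin t-2t\cos t,\ \ 2\sin t+2(\pi-t)\cos t\big),\qquad 0\le t\le\pi. \]
The velocity of this curve is $2\sin t\cdot(t,\,t-\pi)$. So $\langle n,\cdot\rangle$ is smallest at $t=\pi n_2/(n_1+n_2)$, and
\[ h(n)=2(n_1+n_2)\sin\frac{\pi n_2}{n_1+n_2}. \]
Theorem~\ref{thm:main} now gives the first formula.

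For the second, $K=\{x\ge1,\ x+y\ge b\}\cap Q$. Thus $h(1,1/a)=(a+b-1)/a$, which is at least $h(1/a,1)=b/a$. If $a\le2$, apply Theorem~\ref{thm:main}. If $b\le2$, apply Corollary~\ref{cor:diag} with $d=1$ and $s=0$.
\end{proof}

\subsection{Building the staircases}

\begin{proof}[Proof of Corollary~\ref{cor:stairs}]
Let $\rho:\R\to[0,\log2]$ be nondecreasing and $\frac12$-Lipschitz. Assume that it is zero on $(-\infty,-4]$ and constant on $[-1,\infty)$. Put $\sigma(y)=e^{-\rho(\log y)}$ and
\[ \Omega=\Big\{(x,y)\in Q\ \Big|\ x+\int_0^y\sigma<1\Big\}. \]
Since $\sigma$ is nonincreasing and at least $1/2$, the domain $X_\Omega$ is concave and bounded. Its boundary is $C^1$, and is smooth if $\rho$ is. The Lipschitz bound says that $\sqrt y\,\sigma(y)$ is nondecreasing. Therefore $r\mapsto\int_0^{\pi r^2}\sigma$ is convex and increasing for $r\ge0$, and $X_\Omega$ is convex in $\R^4$.

We have $(1,0)\in K\subset\{x+y\ge1\}$, so $h(s,1)\le s\le h(1,s)$ for $0<s\le1$. By Theorem~\ref{thm:main},
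\[ c_\Omega(a)=1/h(1,1/a),\qquad 1\le a\le2. \]
For $\min\sigma<s<1$, the function $x+sy$ attains its minimum on $K$ exactly at the points of the curve $x+\int_0^y\sigma=1$ where $\sigma(y)=s$. So the one-sided derivatives of the concave function $s\mapsto h(1,s)$ are the endpoints of the interval $\sigma^{-1}(s)$. Consequently, when $0<\log a<\max\rho$, the point $a$ is singular if and only if $\rho$ equals $\log a$ on an interval of positive length.

For the first bullet point, write $\mathcal S=\{a_1,a_2,\dots\}$ and define
\[ \xi(t)=-4+2t+\sum_{\log a_n<t}2^{-n},\qquad 0\le t\le\log2. \]
Let $\rho:\R\to[0,\log 2]$ be the nondecreasing function with $\rho\circ\xi=\mathrm{id}$. It satisfies our assumptions. The values in $(0,\log2)$ that it takes on intervals of positive length are the points where $\xi$ jumps, namely the $\log a_n$.

For the second, take a Cantor set $\mathcal C\subset[-3,-2]$. Let $\mathcal C'$ be its union with the closed middle third of each of its bounded complementary intervals. Choose a smooth function $\zeta\ge0$ that is positive exactly on the open set $(-4,-1)\setminus\mathcal C'$. For small $\epsilon>0$, put $\rho(t)=\epsilon\int_{-\infty}^t\zeta$. Then $\rho$ is injective on $\mathcal C$, and it takes distinct constant values on the middle thirds. The singular points therefore accumulate at every point of the Cantor set $\exp\rho(\mathcal C)$. As $\epsilon\to0$, the domains converge smoothly to $E(1,1)$.
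\end{proof}

\end{document}
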